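\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ah}{A^{\rm hom}}
\newcommand{\ua}{u^{\rm appr}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\title{Localised defect modes in high contrast periodic media:\\
a short proof of the error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a medium with period $\ve$ and contrast $\ve^2$, perturbed by a defect of fixed size. Kamotski and Smyshlyaev proved that each eigenvalue of the two-scale limit operator in a spectral gap lies within $O(\ve^{1/2})$ of an isolated eigenvalue of the original operator. We give a short self-contained proof under the same assumptions. The residual of one approximate eigenfunction is estimated by averaging over translations, and the essential spectrum is excluded by an inequality on a single cell. For the eigenfunctions we obtain the error $O(\ve^{1/2}/d)$, where $d$ is the width of the spectral window. An example shows that this is sharp. In particular the original statement, in which both the window and the error are of order $\ve^{1/2}$, is false without a further hypothesis. We prove that statement when the inclusions cut by the defect are stiff enough.
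\end{abstract}

\section{Introduction}

A defect in a periodic medium can trap waves whose frequencies lie in a band gap. Mathematically, a compact perturbation of the coefficients preserves the essential spectrum but may create eigenvalues in its gaps \cite{FK}. For media with small soft inclusions at the double porosity scaling the gaps are asymptotically explicit. Hempel and Lienau \cite{HL} found them by variational methods, and Zhikov \cite{Zh1,Zh2} described them through a two-scale limit operator and a scalar function $\beta(\lambda)$.

Kamotski and Smyshlyaev \cite[Theorem 4.1]{KS} added a defect to this model and showed that a limit eigenvalue in a gap approximates a true eigenvalue to order $\ve^{1/2}$. Their proof compares two corrected approximations with the solution of a resolvent problem. It evaluates the energy form phase by phase, using a skew-symmetric flux corrector, two further periodic potentials and integrals over the interface. The absence of essential spectrum is deduced from \cite{HL,Zh2,FK}. Cherdantsev \cite{Ch} proved the converse spectral inclusion, under restrictions on the inclusions at the interface, by means of uniform exponential decay and two-scale compactness. Capoferri, Cherdantsev and Vel\v{c}i\'c \cite{CCV} extended both arguments to random media, without rates. For the coercive problem in a bounded domain, Bonhomme, Duerinckx and Gloria \cite{BDG} obtained an $\ve^{1/2}$ bound, again with a flux corrector and an additional inclusion corrector.

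The proof given here has two ingredients. The first is a residual estimate (Theorem \ref{t:res}). We cut off both oscillating terms of the ansatz near the defect and leave the test function free. The oscillating coefficients are then replaced by their means through an average over translations, and what remains is the weak form of the limit equation. No flux corrector, auxiliary potential, surface integral or decay estimate is needed. The second ingredient (Lemma \ref{l:gap}) reads the condition $\beta(\lambda_0)<0$ as positivity of the energy of one function on one cell. Summing over the cells shows that the spectrum near $\lambda_0$ is discrete. This replaces Floquet--Bloch theory, the Hausdorff convergence of the periodic spectra and the stability theorem for the essential spectrum. The whole proof is contained in Sections \ref{s:main} and \ref{s:proof}.

One clause of \cite[Theorem 4.1]{KS} has to be corrected. It asserts that the approximate eigenfunction is within $O(\ve^{1/2})$ of the span of the eigenfunctions whose eigenvalues are $O(\ve^{1/2})$-close to $\lambda_0$. We show that this fails for some admissible coefficients. In full generality we prove the same error bound with a window of fixed width, and a sharp bound for narrower windows. We also prove the clause as printed under a hypothesis weaker than that of \cite[Theorem 7.1]{KS}.

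Several of the tools are borrowed. The ansatz, and the splitting of a function into an extension and a part supported in the inclusions, are used in \cite{KS}; the splitting is also central in \cite{Ch}. Averaging over translations is the idea of Zhikov's shift method \cite{Zh05,ZhP}, and Lemma \ref{l:shift} is an estimate of a type familiar from that method. The cell inequality is close in spirit to the Neumann bracketing of \cite{HL} and to the a priori estimates of \cite[\S3]{Ch}. The passage from residuals to spectra goes back to Vishik and Lyusternik \cite{VL}.

Sections \ref{s:form} and \ref{s:lim} describe the original and the limit problems. Section \ref{s:main} states the main theorem and reduces it to the residual estimate, which is proved in Section \ref{s:proof}. Section \ref{s:ex} gives the counterexample, and Section \ref{s:disc} treats the narrow window for stiff cut inclusions.

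\section{Formulation of the problem}\label{s:form}

Let $n\ge2$ and let $Q$ be a translate of $(0,1)^n$. Let $Q_0$ be a domain with $C^\infty$ boundary such that $\overline{Q_0}\subset Q$ and $Q_1:=Q\setminus\overline{Q_0}$ is connected. (Connectedness is tacit in \cite{KS}, where both the cell problem and the extension lemma require it.) For $k\in\mathbb Z^n$ we call $\ve(Q+k)$ a \emph{cell} and $\ve(Q_0+k)$ its \emph{inclusion}. The union of all inclusions is $Q_0^\ve$.

The defect $\Omega_2$ is a bounded domain with $C^\infty$ boundary, and $\Omega_1:=\R^n\setminus\overline{\Omega_2}$. An inclusion is \emph{soft} if it lies in $\Omega_1$, and \emph{cut} if it meets $\partial\Omega_2$. Let $\Omega_0^\ve$ be the union of the soft inclusions, and let $\tilde\Omega_0^\ve$ be the part of the cut inclusions lying in $\Omega_1$. Set
\[
a(x,\ve)=\begin{cases}
a_0\ve^2,& x\in\Omega_0^\ve,\\
\tilde a_0(\ve),& x\in\tilde\Omega_0^\ve,\\
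a_1,& x\in\Omega_1\setminus Q_0^\ve,\\
a_2,& x\in\Omega_2.
\end{cases}
\]
Here $a_0,a_1,a_2$ are positive constants. As in \cite{KS}, the only condition on the cut inclusions is
\begin{equation}\label{e:cut}
0<\tilde a_0(\ve)\le\tilde A_0
\end{equation}
with a fixed $\tilde A_0$. Let $A_\ve=-\nabla\cdot a\nabla$ be the self-adjoint operator in $L^2(\R^n)$ with form domain $H^1(\R^n)$.

All functions are real. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^n)$, and
\[
\|w\|_\ve^2:=\int\big(a|\nabla w|^2+w^2\big).
\]
Unmarked integrals are over $\R^n$, and repeated indices are summed. Constants $C,c>0$ do not depend on $\ve$, which is always small. For a $\mathbb Z^n$-periodic function $g$ we put $g^\ve(x)=g(x/\ve)$ and $\langle g\rangle=\int_Qg$.

We shall use the usual extension into the inclusions, cf.\ \cite[\S3.1]{JKO}. Fix a bounded extension operator $E:H^1(Q_1)\to H^1(Q)$, and let $\bar w$ be the mean of $w$ over $Q_1$. By Poincar\'e's inequality, $\hat w=\bar w+E(w-\bar w)$ satisfies
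\[
\|\nabla\hat w\|_{L^2(Q)}\le C\|\nabla w\|_{L^2(Q_1)},\qquad
\|\hat w\|_{L^2(Q)}\le C\|w\|_{H^1(Q_1)}.
\]
Given $w\in H^1(\R^n)$, apply the rescaled construction in every cell whose inclusion is soft or cut, and put $\hat w=w$ in the other cells. Only values of $w$ on the set where $a\ge\min(a_1,a_2)$ are used. Hence
\begin{equation}\label{e:ext}
\hat w=w\ \text{ outside the soft and cut inclusions},\qquad
\|\hat w\|_{H^1(\R^n)}\le C\|w\|_\ve .
\end{equation}

\section{The cell functions and the limit problem}\label{s:lim}

Let $\lambda_j$, $j\geq1$, be the Dirichlet eigenvalues of $-a_0\Delta$ in $Q_0$, and fix $\lambda_0>0$ different from all of them. Let $V\in H^1_0(Q_0)$, extended by zero to $Q$ and then periodically, be determined by
\begin{equation}\label{e:W}
-a_0\Delta W=\lambda_0W\ \text{ in }Q_0,\qquad W:=1+V .
\end{equation}
The value of Zhikov's function at $\lambda_0$ is $\beta=\beta(\lambda_0):=\lambda_0\langle W\rangle$. We assume throughout that $\beta<0$.

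The homogenized matrix is the symmetric positive definite matrix given by
\[
\Ah\xi\cdot\xi=\min_{N\ \rm periodic}\int_{Q_1}a_1|\xi+\nabla N|^2 .
\]
Let $N_i$ be a minimiser for $\xi=e_i$. By the Euler--Lagrange equation, the periodic flux $p_i:=a_1\one_{Q_1}(e_i+\nabla N_i)$ satisfies
\begin{equation}\label{e:flux}
\nabla\cdot p_i=0\ \text{ in }\R^n,\qquad\langle p_i\rangle=\Ah e_i ,
\end{equation}
see \cite[\S3.1]{JKO}. Both $V$ and $N_i$ are smooth up to $\partial Q_0$. We extend $N_i$ into $Q_0$ as a Lipschitz function, so that $V,\nabla V,N_i,\nabla N_i$ are all bounded.

The two problems to be compared are given by the following forms on $H^1(\R^n)$:
\begin{align*}
q_\ve(u,w)&:=\int\big(a\nabla u\cdot\nabla w-\lambda_0uw\big),\\
q_0(u,w)&:=\int_{\Omega_2}\big(a_2\nabla u\cdot\nabla w-\lambda_0uw\big)
+\int_{\Omega_1}\big(\Ah\nabla u\cdot\nabla w-\beta uw\big).
\end{align*}
Put $\mathcal E:=\{u\in H^1(\R^n):q_0(u,\cdot)=0\}$. In the terminology of \cite[\S3]{KS}, $\lambda_0$ is an \emph{eigenvalue of the limit operator} $A_0$ if $\mathcal E\ne\{0\}$. The eigenfunctions are the pairs $(u_0,v)$ with $0\neq u_0\in\mathcal E$ and $v(x,y)=\one_{\Omega_1}(x)u_0(x)V(y)$. Since $q_0(u,u)=0$ on $\mathcal E$ and $\beta<0$,
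\begin{equation}\label{e:E}
\|u\|_{H^1(\R^n)}\le C\|u\|_{L^2(\Omega_2)},\qquad u\in\mathcal E .
\end{equation}

Call $u\in H^1(\R^n)$ \emph{admissible} if $u|_{\Omega_1}\in H^2(\Omega_1)$ and $u,\nabla u$ are bounded near $\partial\Omega_2$. Functions in $C_c^\infty(\R^n)$ are admissible. So is every $u\in\mathcal E$, by standard elliptic regularity: $u$ solves a transmission problem with constant coefficients and smooth interface, and is therefore smooth up to $\partial\Omega_2$ from each side \cite[Chapter 4]{McL} and of class $H^2$ at infinity.

\section{Error bounds for eigenvalues and eigenmodes}\label{s:main}

Let $P_d$ denote the spectral projector of $A_\ve$ for the interval $(\lambda_0-d,\lambda_0+d)$.

\begin{theorem}\label{t:main}
Let $\lambda_0$ be an eigenvalue of $A_0$ with $\beta(\lambda_0)<0$ and $\lambda_0\ne\lambda_j$ for $j\ge1$. Let $(u_0,v)$ be a corresponding eigenfunction, and put
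\[
\ua(x):=u_0(x)+\one_{\Omega_0^\ve}(x)\,v(x,x/\ve).
\]
There are $\ve_0,\delta,C>0$ such that the following holds for $0<\ve\le\ve_0$.
\begin{enumerate}
\item[(i)] The projector $P_\delta$ has finite rank, and $A_\ve$ has an isolated eigenvalue $\lambda(\ve)$ of finite multiplicity with
\begin{equation}\label{e:eigval}
|\lambda(\ve)-\lambda_0|\le C\ve^{1/2}.
\end{equation}
\item[(ii)] For every $d\in(0,\delta]$,
\begin{equation}\label{e:eigfun}
\|\ua-P_d\ua\|\le C\ve^{1/2}/d .
\end{equation}
In particular, $\ua$ lies within $C\delta^{-1}\ve^{1/2}$ of a finite linear combination of eigenfunctions of $A_\ve$ with eigenvalues in $(\lambda_0-\delta,\lambda_0+\delta)$.
\end{enumerate}
\end{theorem}

\begin{rem}
The eigenfunction estimate printed in \cite[Theorem 4.1]{KS} amounts to
\begin{equation}\label{e:printed}
\|\ua-P_{C_1\ve^{1/2}}\,\ua\|\le C_2\ve^{1/2}
\end{equation}
for some constants $C_1,C_2$. The spectral argument of \cite[Lemma 4.3(iii)]{KS} gives \eqref{e:eigfun}, but not \eqref{e:printed}. Under \eqref{e:cut} alone \eqref{e:printed} is false (Proposition \ref{p:ex}). It is true if $\tilde a_0(\ve)\ge K\ve^2$ with $K$ large (Theorem \ref{t:stiff}).
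\end{rem}

We first define the approximation. The layer $L_\ve:=\{x:\dist(x,\partial\Omega_2)\le2\sqrt n\,\ve\}$ has measure at most $C\ve$. Let
\[
\chi(x):=\min\Big\{1,\Big(\frac{\dist(x,\Omega_2)}{\sqrt n\,\ve}-1\Big)_+\Big\}.
\]
Then $\chi=0$ in $\Omega_2$ and in every cut inclusion, $\chi=1$ in $\Omega_1\setminus L_\ve$, and $|\nabla\chi|\le1/\ve$. For admissible $u$ set
\begin{equation}\label{e:U}
U_\ve u:=u+V^\ve f+\ve N_i^\ve f_i\in H^1(\R^n),\qquad f:=\chi u,\quad f_i:=\chi\,\partial_iu .
\end{equation}
The technical core of the proof is the following estimate, proved in Section \ref{s:proof}.

\begin{theorem}\label{t:res}
For every admissible $u$ there is a constant $C$ such that
\begin{equation}\label{e:res}
|q_\ve(U_\ve u,w)-q_0(u,\hat w)|\le C\ve^{1/2}\|w\|_\ve\qquad\text{for all }w\in H^1(\R^n).
\end{equation}
\end{theorem}

We also need to know that the spectrum near $\lambda_0$ is discrete. Let $B_\ve$ be the union of the cells whose inclusion is not soft. These sets lie in a fixed ball $B$.

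\begin{lemma}\label{l:gap}
There are $\delta\in(0,1]$ and $C$, independent of $\tilde a_0(\ve)$, such that for small $\ve$
\begin{equation}\label{e:gap}
\|w\|_\ve\le C\|w\|_{L^2(B_\ve)}\qquad\text{for all }w\in\Ran P_\delta .
\end{equation}
Consequently $P_\delta$ has finite rank.
\end{lemma}

\begin{proof}
On $H^1(Q)$ consider the bounded form
\[
s(u,w):=a_0\int_{Q_0}\nabla u\cdot\nabla w-\lambda_0\int_Quw .
\]
By \eqref{e:W} we have $s(W,V)=0$, so $s(W,W)=s(W,1)=-\beta>0$.

Suppose that $w\in H^1(Q)$ solves $-a_0\Delta w-\lambda_0w=F$ in $Q_0$. Write $w=\bar wW+r$, where $\bar w$ is the mean of $w$ over $Q_1$. In $Q_1$ we have $r=w-\bar w$, and Poincar\'e's inequality applies. In $Q_0$ the function $r$ solves the same equation as $w$, and the Dirichlet problem for it is well posed because $\lambda_0\ne\lambda_j$. Thus
\[
\|r\|_{H^1(Q)}\le C\big(\|\nabla w\|_{L^2(Q_1)}+\|F\|_{L^2(Q_0)}\big).
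\]
Also $s(w,w)\ge\frac12|\beta|\bar w^2-C\|r\|_{H^1(Q)}^2$ and $\|w\|_{L^2(Q)}^2\le C(\bar w^2+\|r\|^2_{L^2(Q)})$. Hence there are $\kappa,M>0$ such that
\begin{equation}\label{e:cell}
\kappa\|w\|_{L^2(Q)}^2\le s(w,w)+M\|\nabla w\|_{L^2(Q_1)}^2+M\|F\|_{L^2(Q_0)}^2 .
\end{equation}

Now let $w\in D(A_\ve)$ and $F=(A_\ve-\lambda_0)w$, and assume $M\ve^2\le\min(a_1,a_2)$. On each cell $Y$ with a soft inclusion, \eqref{e:cell} rescales to give
\[
\kappa\int_Yw^2\le\int_Y\big(a|\nabla w|^2-\lambda_0w^2+MF^2\big).
\]
On the other cells this holds trivially once $(\kappa+\lambda_0)\int_Yw^2$ is added to the right side. Summing over all cells, we get
\[
\kappa\|w\|^2\le(F,w)+M\|F\|^2+(\kappa+\lambda_0)\|w\|_{L^2(B_\ve)}^2 .
\]
Choose $\delta\le1$ with $\delta+M\delta^2\le\kappa/2$. For $w\in\Ran P_\delta$ we have $\|F\|\le\delta\|w\|$ and $\|w\|_\ve^2\le(\lambda_0+2)\|w\|^2$, and \eqref{e:gap} follows.

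For fixed $\ve$ the norm $\|\cdot\|_\ve$ is equivalent to that of $H^1(\R^n)$. The restriction map $H^1(\R^n)\to L^2(B)$ is compact, and by \eqref{e:gap} it is bounded below on $\Ran P_\delta$. So this space is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $U=U_\ve u_0$ and let $\mu$ be its spectral measure with respect to $A_\ve$. Since $q_0(u_0,\cdot)=0$, Theorem \ref{t:res} gives $|q_\ve(U,w)|\le C\ve^{1/2}\|w\|_\ve$. For $w=(A_\ve-\lambda_0)(A_\ve+1)^{-1}U$, both $q_\ve(U,w)$ and $\|w\|_\ve^2$ equal the integral below. Therefore
\[
\int_{[0,\infty)}\frac{(\lambda-\lambda_0)^2}{\lambda+1}\,d\mu(\lambda)\le C\ve .
\]
Let $0<d\le1$. Where $|\lambda-\lambda_0|\ge d$ we have $\lambda+1\le(\lambda_0+2)|\lambda-\lambda_0|/d$, and elsewhere $\lambda+1\le\lambda_0+2$. Hence
\begin{equation}\label{e:spec}
\|U-P_dU\|_\ve\le C\ve^{1/2}/d,\qquad\|(A_\ve-\lambda_0)P_dU\|\le C\ve^{1/2}.
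\end{equation}
By \eqref{e:E}, $\|U\|\ge\|u_0\|_{L^2(\Omega_2)}>0$. The first inequality in \eqref{e:spec} thus forces $P_d\ne0$ for $d=C_1\ve^{1/2}$ with $C_1$ large. Together with Lemma \ref{l:gap} this proves (i). Finally,
\[
\ua-U=(\one_{\Omega_0^\ve}-\chi)V^\ve u_0-\ve N_i^\ve f_i,
\]
and the first term is bounded and supported in $L_\ve$. So
\begin{equation}\label{e:close}
\|\ua-U\|\le C\ve^{1/2},
\end{equation}
and (ii) follows from \eqref{e:spec}.
\end{proof}

\section{Proof of Theorem \ref{t:res}}\label{s:proof}

One lemma replaces every oscillating coefficient by its mean.

\begin{lemma}\label{l:shift}
Let $g$ be a bounded periodic function and $p$ a bounded periodic vector field with $\nabla\cdot p=0$. For all $f,\psi\in H^1(\R^n)$,
\[
\Big|\int(g^\ve-\langle g\rangle)f\psi\Big|
+\Big|\int f\,(p^\ve-\langle p\rangle)\cdot\nabla\psi\Big|
\le C\ve\|f\|_{H^1}\|\psi\|_{H^1}.
\]
\end{lemma}

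\begin{proof}
For $t\in Q$ write $h_t(x)=h(x+\ve t)$, and recall that $\|h-h_t\|\le\ve|t|\,\|\nabla h\|$. If $h\in L^1(\R^n)$, a change of variables shows that the average of $\int g^\ve h_t$ over $t\in Q$ is $\langle g\rangle\int h$. The two integrals in the lemma are therefore the averages over $t$ of
\begin{align*}
\int g^\ve(f\psi-f_t\psi_t)&=\int g^\ve\big[(f-f_t)\psi_t+f(\psi-\psi_t)\big],\\
\int p^\ve\cdot(f\nabla\psi-f_t\nabla\psi_t)&=\int p^\ve\cdot\big[(f-f_t)\nabla\psi_t-(\psi-\psi_t)\nabla f\big].
\end{align*}
In the second line we used $\int p^\ve\cdot\nabla\big(f(\psi-\psi_t)\big)=0$, which holds because $f(\psi-\psi_t)\in W^{1,1}(\R^n)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res}]
Let $U=U_\ve u$. Write $F\approx G$ if $\|F-G\|\le C\ve^{1/2}$, and call a number \emph{negligible} if its modulus is at most $C\ve^{1/2}\|w\|_\ve$. Since $u$ is admissible and $|L_\ve|\le C\ve$,
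\begin{equation}\label{e:f}
f\approx\one_{\Omega_1}u,\qquad f_i\approx\one_{\Omega_1}\partial_iu,\qquad
\|f\|_{H^1}+\|f_i\|_{H^1}\le C\ve^{-1/2}.
\end{equation}

1. \emph{The leading terms.} From \eqref{e:U} and \eqref{e:f},
\begin{align*}
U&\approx\one_{\Omega_2}u+W^\ve f,\\
\nabla U&\approx\one_{\Omega_2}\nabla u+(e_i+\nabla N_i)^\ve f_i+\ve^{-1}(\nabla V)^\ve f+V^\ve\nabla f .
\end{align*}
Multiply the second relation by the bounded function $a^{1/2}$. On the support of $\chi$ we have $a=a_0\ve^2$ in the inclusions and $a=a_1$ outside them. So the last term, and the part of the second term lying in the inclusions, become $\approx0$. Pairing with $a^{1/2}\nabla w$, we find that $q_\ve(U,w)$ differs negligibly from
\begin{multline}\label{e:ell}
\ell(w):=\int_{\Omega_2}\big(a_2\nabla u\cdot\nabla w-\lambda_0uw\big)
+\int f_i\,p_i^\ve\cdot\nabla w\\
+\int f\big(\ve a_0(\nabla V)^\ve\cdot\nabla w-\lambda_0W^\ve w\big).
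\end{multline}

2. \emph{Replacing $w$ by $\hat w$.} Let $z=w-\hat w$. By \eqref{e:ext}, $z$ vanishes outside the soft and cut inclusions, and $\|z\|+\|\nabla z\|_{L^2(\Omega_2)}\le C\|w\|_\ve$. The first integral in $\ell(z)$ is taken over $\Omega_2\cap L_\ve$, so it is negligible. The second is zero, because $p_i^\ve=0$ in the inclusions. For the third, test \eqref{e:W} in each inclusion with $fz$. This shows that the integral equals
\[
-\ve a_0\int z\,(\nabla V)^\ve\cdot\nabla f,
\]
which is negligible by \eqref{e:f}. Thus $\ell(w)-\ell(\hat w)$ is negligible.

3. \emph{Averaging.} Recall that $\|\hat w\|_{H^1}\le C\|w\|_\ve$. The term of $\ell(\hat w)$ containing $\ve a_0$ is therefore negligible. By Lemma \ref{l:shift}, \eqref{e:flux} and \eqref{e:f}, we may replace $p_i^\ve$ by $\Ah e_i$ and $\lambda_0W^\ve$ by $\beta$, with a negligible error. By \eqref{e:f} we may then replace $f$ by $\one_{\Omega_1}u$ and $f_i$ by $\one_{\Omega_1}\partial_iu$. The result is $q_0(u,\hat w)$.
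\end{proof}

This completes the proof of Theorem \ref{t:main}.

\section{An example}\label{s:ex}

The possibility of additional modes in the cut inclusions is noted in \cite[\S\S2, 7]{KS}. We now tune such modes to a frequency near $\lambda_0$ and show that they carry part of $\ua$ out of the window.

\begin{prop}\label{p:ex}
Let $0<\gamma<1/2$ and $d=\ve^\gamma$. There is a medium as in Section \ref{s:form}, and a limit eigenfunction as in Theorem \ref{t:main}, such that along a sequence $\ve\to0$
\begin{equation}\label{e:lower}
\|\ua-P_d\ua\|\ge c\,\ve^{1/2}/d .
\end{equation}
Hence \eqref{e:eigfun} is sharp, and \eqref{e:printed} fails for every choice of $C_1$ and $C_2$.
\end{prop}

\begin{proof}
1. \emph{A positive limit eigenfunction.} Let $Q=(0,1)^n$, let $Q_0$ be a concentric ball, and fix $a_0,a_1,a_2$. Expanding $V$ in the normalized Dirichlet eigenfunctions $\varphi_j$ gives
\[
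\beta(\lambda)=\lambda+\lambda^2\sum_{j\ge1}\frac{\langle\varphi_j\rangle^2}{\lambda_j-\lambda}.
\]
As $\langle\varphi_1\rangle\ne0$, we can fix $\lambda_0$ slightly above $\lambda_1$ with $\beta<0$. Let $\Omega$ be a smooth bounded convex domain whose boundary has a flat piece with outward normal $e_n$. For $\Omega_2=t\Omega$, $t>0$, put
\[
\Lambda(t):=\min\Big\{\int_{\Omega_2}a_2|\nabla u|^2+\int_{\Omega_1}\big(\Ah\nabla u\cdot\nabla u+|\beta|u^2\big):\ \|u\|_{L^2(\Omega_2)}=1\Big\},
\]
where $u\in H^1(\R^n)$. The minimum is attained by Rellich's theorem. Rescaling $x$ shows that $\Lambda$ is a concave function of $t^{-2}$, hence continuous. Test functions supported in $\Omega_2$ give $\Lambda(t)\le Ct^{-2}$. By H\"older's and Sobolev's inequalities, $\|u\|_{L^2(t\Omega)}\le Ct^\theta\|u\|_{H^1(\R^n)}$ for some $\theta>0$, so $\Lambda(t)\to\infty$ as $t\to0$. Choose $t$ with $\Lambda(t)=\lambda_0$. A non-negative minimiser $u_0$ then belongs to $\mathcal E$, and it is strictly positive by Harnack's inequality.

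2. \emph{Resonating half-balls.} Translate $\Omega_2$ so that its flat piece lies in $\{x_n=1\}$, and fix a closed $(n-1)$-dimensional disc $\Gamma$ in the relative interior of that piece. Take $\ve=(k+\frac12)^{-1}$, $k\in\mathbb N$. For large $k$, each cell with centre on $\Gamma$ is bisected by $\partial\Omega_2$, and the number of these cells is of order $\ve^{1-n}$.

Let $D$ be the upper half of $Q_0$. Let $\psi>0$ be the first Dirichlet eigenfunction of $-\Delta$ in $D$, with eigenvalue $\nu$. Set
\[
\tilde a_0(\ve):=\ve^2(\lambda_0+2d)/\nu ,
\]
which satisfies \eqref{e:cut}. Let $\Psi\in H^1(\R^n)$ equal the rescaled copy of $\psi$ in the upper half-ball of each of the chosen cells, and zero elsewhere. Its support has measure at most $C\ve$, and
\begin{equation}\label{e:Psi}
\|\Psi\|+\ve\|\nabla\Psi\|\le C\ve^{1/2},\qquad\int u_0\Psi\ge c\ve .
\end{equation}

We claim that $\rho(w):=q_\ve(\Psi,w)-2d(\Psi,w)$ satisfies
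\begin{equation}\label{e:rho}
|\rho(w)|\le C\ve\|w\|_\ve,\qquad w\in H^1(\R^n).
\end{equation}
Define $\tilde w$ in the same way as $\hat w$, except that in the chosen cells we extend from the Lipschitz domain $Q\setminus\overline D$ rather than from $Q_1$. On that part of the cell $a\ge\min(a_1,a_2)$, so $\|\tilde w\|_{H^1}\le C\|w\|_\ve$. In each half-ball, $-\tilde a_0\Delta\Psi=(\lambda_0+2d)\Psi$ and $w-\tilde w$ has zero boundary values. Hence
\[
|\rho(w)|=|\rho(\tilde w)|\le C\ve^2\|\nabla\Psi\|\,\|\nabla\tilde w\|+C\|\Psi\|\,\|\tilde w\|_{L^2(\{|x_n-1|<\ve\})}.
\]
The last norm is at most $C\ve^{1/2}\|\tilde w\|_{H^1}$, by the trace inequality on the hyperplanes $x_n=\text{const}$. This proves \eqref{e:rho}.

On $\Ran P_d$ the operator $A_\ve-\lambda_0-2d$ has an inverse of norm at most $1/d$. For $w=(A_\ve-\lambda_0-2d)^{-1}P_d\Psi$ we have $\rho(w)=\|P_d\Psi\|^2$ and $\|w\|_\ve\le Cd^{-1}\|P_d\Psi\|$. So \eqref{e:rho} gives
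\begin{equation}\label{e:PPsi}
\|P_d\Psi\|\le C\ve/d .
\end{equation}

3. \emph{The coupling.} Let $U=U_\ve u_0$ and $R=U-P_dU$. In the cut inclusions $U=u_0$, so by \eqref{e:Psi}
\[
q_\ve(U,\Psi)=\tilde a_0\int\nabla u_0\cdot\nabla\Psi-\lambda_0\int u_0\Psi\le C\ve^2-c\ve .
\]
On the other hand,
\[
q_\ve(U,\Psi)=\big((A_\ve-\lambda_0)P_dU,\,P_d\Psi\big)+\rho(R)+2d(R,\Psi).
\]
Estimating the right side by \eqref{e:spec} and \eqref{e:Psi}--\eqref{e:PPsi}, we obtain
\[
c\ve\le C\ve^{3/2}/d+Cd\,\ve^{1/2}\|R\| .
\]
Since $\ve^{1/2}/d\to0$, this yields $\|R\|\ge c\ve^{1/2}/d$. Since $d\to0$, \eqref{e:lower} follows from \eqref{e:close}.

Finally, $C_1\ve^{1/2}<d$ for small $\ve$. The left side of \eqref{e:printed} is therefore at least $c\ve^{1/2-\gamma}$, which is not $O(\ve^{1/2})$.
\end{proof}

\section{Discussion: the narrow window for stiff cut inclusions}\label{s:disc}

If the cut inclusions are too stiff to resonate, the estimate \eqref{e:printed} does hold. In \cite[Theorem 7.1]{KS} this is deduced from the compactness theorem of \cite{Ch}, assuming $\tilde a_0(\ve)\ge c\ve^{2-\theta}$ with $\theta>0$. The two estimates of Section \ref{s:main} give it directly, and under a weaker condition. Note that $m:=\dim\mathcal E$ is finite, by \eqref{e:E} and Rellich's theorem.

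\begin{theorem}\label{t:stiff}
In the setting of Theorem \ref{t:main} there is a constant $K$, independent of $\tilde a_0$, with the following property. If $K\ve^2\le\tilde a_0(\ve)\le\tilde A_0$ for small $\ve$, then there is $\delta_1>0$ such that, for small $\ve$, $A_\ve$ has exactly $m$ eigenvalues in $(\lambda_0-\delta_1,\lambda_0+\delta_1)$, counted with multiplicity. All of them satisfy \eqref{e:eigval}, and \eqref{e:printed} holds.
\end{theorem}

\begin{proof}
For small $\ve$ we have $a\ge K\ve^2$ on $B_\ve$. Poincar\'e's inequality in each cell gives
\[
\|w\|_{L^2(B_\ve)}\le C\|w\|_{L^2(B_\ve\setminus Q_0^\ve)}+C\ve\|\nabla w\|_{L^2(B_\ve)}
\le C\|w\|_{L^2(B\setminus Q_0^\ve)}+CK^{-1/2}\|w\|_\ve .
\]
If $K$ is large, \eqref{e:gap} therefore improves to
\begin{equation}\label{e:gap2}
\|w\|_\ve\le C\|w\|_{L^2(B\setminus Q_0^\ve)},\qquad w\in\Ran P_\delta .
\end{equation}

We claim that for some $\delta_1\in(0,\delta]$ and all small $\ve$ the linear map $T:=P_{\delta_1}U_\ve$ takes $\mathcal E$ onto $\Ran P_{\delta_1}$. Otherwise there are sequences $\ve\to0$, $d\to0$ and unit vectors $w_\ve\in\Ran P_d$ orthogonal to $U_\ve\mathcal E$. By \eqref{e:ext} we may assume that $\hat w_\ve\to u$ weakly in $H^1(\R^n)$ and strongly in $L^2(B)$. For $\phi\in C_c^\infty(\R^n)$ we have $|q_\ve(U_\ve\phi,w_\ve)|\le d\|U_\ve\phi\|\to0$, so Theorem \ref{t:res} gives $q_0(\phi,u)=0$. Thus $u\in\mathcal E$.

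Put $h_\ve:=w_\ve-P_\delta U_\ve u\in\Ran P_\delta$. Then $\|h_\ve\|\ge(h_\ve,w_\ve)=1$. However, on $B\setminus Q_0^\ve$,
\[
h_\ve=(\hat w_\ve-u)-\ve N_i^\ve f_i+(U_\ve u-P_\delta U_\ve u),
\]
and each term tends to zero in norm, the last by \eqref{e:spec}. This contradicts \eqref{e:gap2} and proves the claim.

Apply \eqref{e:spec} with $d=\delta_1$ to a basis of $\mathcal E$. For small $\ve$ and all $u\in\mathcal E$ we get
\[
\|Tu\|\ge\tfrac12\|u\|_{L^2(\Omega_2)},\qquad
\|(A_\ve-\lambda_0)Tu\|\le C\ve^{1/2}\|u\|_{L^2(\Omega_2)} .
\]
Hence $T$ is a bijection, $P_{\delta_1}$ has rank $m$, and $\|(A_\ve-\lambda_0)P_{\delta_1}\|\le2C\ve^{1/2}$. It follows that $P_{\delta_1}=P_{C_1\ve^{1/2}}$ for $C_1>2C$ and small $\ve$. Now \eqref{e:printed} is \eqref{e:eigfun} with $d=\delta_1$.
\end{proof}

In Proposition \ref{p:ex} the ratio $\tilde a_0(\ve)/\ve^2$ tends to a positive limit. The hypothesis of Theorem \ref{t:stiff} therefore cannot be weakened to $\tilde a_0(\ve)\ge c\ve^2$ with an arbitrary $c>0$.

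\end{document}
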